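# A Short Proof of Consistency for Tensor Time Series Imputation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the consistency theorems of Cen and Lam (2024) for imputing a tensor time series through a Tucker factor model, with general missing patterns and weak factors. The error of the reconstructed covariance matrix is treated as a quadratic form in independent innovations, so that one variance inequality covers serial dependence, cross-sectional dependence and missingness together. The rates for the loadings, the core tensor and the imputed values then follow from the eigenvector equation and the normal equations. They are never slower than the original rates, and are faster in several regimes. The mixing assumption and one rate restriction are not needed. We also make explicit two conditions which the original proof of the imputation theorem uses without stating, and show by examples that the theorem fails without them.

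## 1 Introduction

Time series recorded as matrices or higher order arrays are now common, and factor models with a Tucker structure are a standard way to reduce their dimension. See Wang et al. (2019) for matrices, Chen et al. (2022) for general tensors, and Chen and Lam (2024) for weak factors.

Such data are often incomplete. For vector time series, Bai and Ng (2021) and Cahan et al. (2023) impute from fully observed blocks. Xiong and Pelger (2023) allow general patterns by estimating each covariance from the periods in which both coordinates are seen. Cen and Lam (2024), hereafter CL, extend this method to tensors of any order with weak factors. Their main consistency results are Theorem 1, on the loadings, and Theorem 2, on the core tensor and the imputed values. The proofs take a proposition on moments, six lemmas, and an expansion from the proof of their central limit theorem. We know of no other proof.

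In this paper we prove both theorems from one elementary inequality and three short lemmas. Apart from basic probability and Weyl's eigenvalue inequality, no outside result is used. There are three simplifications.

1. One bound on the columns of the covariance error replaces all the term-by-term moment calculations.
2. The rotation matrix is bounded and invertible because it maps the true loadings close to an orthonormal matrix. Its limit, and the distance between it and the row-specific rotations, are never needed.
3. The estimated loadings depend on the noise at the time being imputed. For order at least two, the Kronecker structure makes this dependence harmless. For order one, we remove one innovation at a time.

The tools have earlier sources. Working with the eigenvector equation in matrix form, and substituting a first bound back into it, follows Bai (2003) and especially Bai and Ng (2020, 2023), who treat complete vector panels. Moment bounds for quadratic forms go back at least to Whittle (1960). Removing an innovation is a leave-one-out argument, as in Abbe et al. (2020) and Choi and Yuan (2024), and is close to the coupling of Wu (2005). Here we apply it to the covariance matrix only, so no auxiliary eigenvectors appear.

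One qualification is necessary. Theorem 1 of CL is proved here under their assumptions. Their Theorem 2 is false as printed, because its proof uses two conditions that its statement omits. The entries observed at time $t$ must identify the core tensor, and the bound for a single entry requires bounded loadings at that entry. We prove all three of its rates with these conditions stated. The results of CL on inference and rank estimation are not considered.

Section 2 fixes notation and Section 3 describes the procedure. Section 4 gives the assumptions, the theorems and the two examples. The proofs are in the Appendix.

## 2 Notations

We write $[n]=\{1,\dots,n\}$. For a matrix $X$, the transpose is $X'$, the $i$-th row (as a column vector) is $X_{i\cdot}$, and the $j$-th column is $X_{\cdot j}$. The spectral, Frobenius and maximum absolute column sum norms are $\|X\|$, $\|X\|_F$ and $\|X\|_1$. The $i$-th largest eigenvalue is $\lambda_i(X)$. We write $a\lesssim b$ if $a\le Cb$ for all large dimensions, with $C$ free of the dimensions and of all indices.

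For a $d_1\times\dots\times d_K$ tensor $\mathcal X$, put $d=\prod_k d_k$ and $d_{-k}=d/d_k$. The $d_k\times d_{-k}$ matrix $\mathrm{mat}_k(\mathcal X)$ is the mode-$k$ unfolding, and $\times_k$ is the mode-$k$ product. Given matrices $X_1,\dots,X_K$, put $X_\otimes=X_K\otimes\dots\otimes X_1$. The same product without $X_k$ is $X_{-k}$, which equals $1$ if $K=1$.

## 3 The Model and the Imputation Procedure

### 3.1 The model

The data follow
$$
\mathcal Y_t=\mathcal C_t+\mathcal E_t,\qquad \mathcal C_t=\mathcal F_t\times_1A_1\cdots\times_KA_K,\qquad t\in[T],
$$
where $A_k$ is $d_k\times r_k$ and the ranks $r_k$ are known. Let $y_t,c_t,e_t,f_t$ be the vectorizations of $\mathcal Y_t,\mathcal C_t,\mathcal E_t,\mathcal F_t$. With $Z_k=\mathrm{diag}(A_k'A_k)$ and $Q_k=A_kZ_k^{-1/2}$,
$$
c_t=A_\otimes f_t=Q_\otimes f_{Z,t},\qquad f_{Z,t}:=Z_\otimes^{1/2}f_t .
$$
Let $M_t$ be the $d\times d$ diagonal matrix with ones at the observed coordinates of $y_t$ and zeros elsewhere.

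### 3.2 Estimation of the loadings and the core tensor

Let $\psi_{k,ij,h}$ be the set of times at which entries $(i,h)$ and $(j,h)$ of $\mathrm{mat}_k(\mathcal Y_t)$ are both observed. Define
$$
(\widehat S_k)_{ij}=\sum_{h=1}^{d_{-k}}\frac1{|\psi_{k,ij,h}|}\sum_{t\in\psi_{k,ij,h}}\mathrm{mat}_k(\mathcal Y_t)_{ih}\,\mathrm{mat}_k(\mathcal Y_t)_{jh}.
$$
The diagonal matrix $\widehat D_k$ holds the $r_k$ largest eigenvalues of $\widehat S_k$, and $\widehat Q_k$ holds corresponding orthonormal eigenvectors. The core tensor and the common component are estimated by
$$
\widehat f_{Z,t}=(\widehat Q_\otimes'M_t\widehat Q_\otimes)^{-1}\widehat Q_\otimes'M_ty_t,\qquad \widehat c_t=\widehat Q_\otimes\widehat f_{Z,t}.
$$
Each missing entry is replaced by the corresponding entry of $\widehat c_t$, whose tensor form is $\widehat{\mathcal C}_t$.

## 4 Assumptions and Theoretical Results

### 4.1 Assumptions

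The order $K$ and the ranks $r_k,r_{e,k}$ are fixed. The following assumptions are those of CL, with their labels.

**(O1)** (Missing pattern) The pattern and the loadings are jointly independent of the factor and noise processes. For a constant $\psi_0>0$, every $|\psi_{k,ij,h}|$ is at least $\psi_0T$.

**(F1)** (Factors) $\mathcal F_t=\sum_{q\ge0}a_{f,q}\mathcal X_{f,t-q}$. The entries of $\{\mathcal X_{f,t}\}$ are i.i.d. with mean 0, variance 1 and bounded fourth moment. Also $\sum_qa_{f,q}^2=1$ and $\sum_q|a_{f,q}|\lesssim1$.

**(L1)** (Loadings) $Q_k'Q_k$ converges to a positive definite matrix, and $(Z_k)_{jj}\asymp d_k^{\alpha_{k,j}}$ with $1/2<\alpha_{k,r_k}\le\dots\le\alpha_{k,1}\le1$.

**(E1)** (Noise structure) $\mathcal E_t=\mathcal F_{e,t}\times_1A_{e,1}\cdots\times_KA_{e,K}+\Sigma_\epsilon\circ\epsilon_t$, where $\circ$ is the entrywise product. Each $A_{e,k}$ is $d_k\times r_{e,k}$ with $\|A_{e,k}\|_1\lesssim1$, and $\Sigma_\epsilon$ has uniformly bounded entries.

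**(E2)** (Noise dynamics) $\mathcal F_{e,t}=\sum_{q\ge0}a_{e,q}\mathcal X_{e,t-q}$ and $\epsilon_t=\sum_{q\ge0}a_{\epsilon,q}\mathcal X_{\epsilon,t-q}$, with coefficients as in (F1). The entries of $\{\mathcal X_{e,t}\}$ and $\{\mathcal X_{\epsilon,t}\}$ are independent of each other and of $\{\mathcal X_{f,t}\}$. They have mean 0, variance 1 and uniformly bounded fourth moments.

**(R1)** (Rates) Put
$$
g_s=\prod_kd_k^{\alpha_{k,1}},\qquad g_w=\prod_kd_k^{\alpha_{k,r_k}},\qquad \omega_k=g_s\,d_k^{\alpha_{k,r_k}-\alpha_{k,1}}.
$$
For each $k$,
$$
\frac{dd_k}{T}+\frac{dg_s}{T}+d_kd_{-k}^2=o(\omega_k^2).
$$

The three terms in (R1) are the three rate conditions of CL, rearranged. Their mixing assumption (M1) is not imposed. By (O1) we may condition on the pattern and the loadings, and we treat both as deterministic from now on.

The next two conditions enter Theorem 2 only.

**(O2)** (Identification at time $t$) The smallest eigenvalue of $Q_\otimes'M_tQ_\otimes$ is at least a constant $\gamma>0$.

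**(B1)** (Bounded loadings at the entry $(i_1,\dots,i_K)$) $\|A_{k,i_k\cdot}\|\lesssim1$ for each $k$.

CL use (O2) when they bound the inverse of the observed Gram matrix by that of the complete one. Xiong and Pelger (2023) have a condition of this type for vector series. CL use (B1), for all rows, when they write $\|Q_{k,j\cdot}\|^2=O_P(d_k^{-\alpha_{k,r_k}})$.

### 4.2 Consistency of the loadings and the imputations

Write $\mathrm{mat}_k(\mathcal C_t)=Q_kG_{k,t}$, where $G_{k,t}=Z_k^{1/2}\mathrm{mat}_k(\mathcal F_t)A_{-k}'$. The rotation matrices of CL are
$$
H_k^a=\widehat D_k^{-1}\widehat Q_k'Q_k\,\frac1T\sum_{t=1}^TG_{k,t}G_{k,t}',
$$
$$
H_{k,j}=\widehat D_k^{-1}\sum_{i=1}^{d_k}\widehat Q_{k,i\cdot}Q_{k,i\cdot}'\sum_{h=1}^{d_{-k}}\frac1{|\psi_{k,ij,h}|}\sum_{t\in\psi_{k,ij,h}}(G_{k,t})_{\cdot h}(G_{k,t})_{\cdot h}'.
$$
Let $\eta=\max_{k,i,j,h}(1-|\psi_{k,ij,h}|/T)$, and define
$$
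\delta_k^2=\frac1{\omega_k^2}\Big(d_{-k}^2+\frac{d_kg_s}{T}+\frac{\eta g_s^2}{T}\Big),\qquad \delta=\max_k\delta_k .
$$

**Theorem 1.** *Assume (O1), (F1), (L1), (E1), (E2) and (R1). For each $k$,*
$$
\sum_{j=1}^{d_k}\big\|\widehat Q_{k,j\cdot}-H_{k,j}Q_{k,j\cdot}\big\|^2=O_P\Big(\frac{d_kd_{-k}^2+dd_k/T}{\omega_k^2}\Big)=o_P(1),
$$
$$
\big\|\widehat Q_k-Q_kH_k^{a\prime}\big\|_F^2=O_P(\delta_k^2)=o_P(1).
$$
*Moreover, $\|H_k^a\|$ and $\|(H_k^a)^{-1}\|$ are $O_P(1)$.*

**Theorem 2.** *Let the assumptions of Theorem 1 hold.*

1. *If (O2) holds at time $t$, then*
$$\big\|\widehat f_{Z,t}-(H_\otimes^{a\prime})^{-1}f_{Z,t}\big\|^2=O_P(1+g_s\delta^2).$$
2. *If (B1) holds as well, then*
$$(\widehat{\mathcal C}_{t,i_1,\dots,i_K}-\mathcal C_{t,i_1,\dots,i_K})^2=O_P\Big(\frac{g_s}{g_w}\Big(\delta^2+\frac1{g_w}\Big)\Big).$$
3. *If (O2) holds at every $t\in[T]$ with the same $\gamma$, then*
$$\frac1{Td}\sum_{t=1}^T\|\widehat c_t-c_t\|^2=O_P\Big(\frac{1+g_s\delta^2}{d}\Big).$$

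These bounds contain the original ones.

**Corollary 1** (The rates in Theorems 1 and 2 of CL). *Let $g_\eta=\min\{1/T,\eta^2/(1-\eta)^2\}$. Divided by $d_k$, the two errors in Theorem 1 are respectively $O_P(\theta_k)$ and $O_P(\theta_k+d_k^{2(\alpha_{k,1}-\alpha_{k,r_k})-1}g_\eta)$, where*
$$
\theta_k=d_k^{2(\alpha_{k,1}-\alpha_{k,r_k})-1}\Big(\frac1{Td_{-k}}+\frac1{d_k}\Big)\frac{d^2}{g_s^2}.
$$
*The three errors in Theorem 2 are respectively*
$$
O_P\Big(g_s\rho+\frac d{g_w}\Big),\qquad O_P\Big(\frac{g_s\rho}{g_w}+\frac d{g_w^2}\Big),\qquad O_P\Big(\frac{g_s\rho}{d}+\frac1{g_w}\Big),
$$
*where $\rho=\max_k\rho_k$ and*
$$
\rho_k=T^{-1}d\,d_k^{3\alpha_{k,1}-2\alpha_{k,r_k}}g_s^{-2}+d^2g_s^{-2}d_k^{2\alpha_{k,1}-3\alpha_{k,r_k}-1}+g_\eta d_k^{2\alpha_{k,1}-3\alpha_{k,r_k}+1}.
$$

The further restriction $d_k^{2\alpha_{k,1}-3\alpha_{k,r_k}}=o(d_{-k})$ in Theorem 2 of CL is not required. If all factors are pervasive, the imputation errors in results 2 and 3 both have rate
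$$
\max_k\Big(\frac1{d_k^2}+\frac1{Td_{-k}}\Big)+\frac\eta T+\frac1d .
$$
The cost of missingness is thus $\eta/T$ in place of $g_\eta$. For example, $\eta\asymp T^{-1/2}$ gives $T^{-3/2}$ in place of $T^{-1}$.

**Remark 1.** Condition (O2) serves only to bound below the smallest eigenvalue $\widehat\gamma_t\le 1$ of $\widehat Q_\otimes'M_t\widehat Q_\otimes$, which can be computed from the data. Without (O2), the same proof gives Theorem 2 with each squared error at time $t$ multiplied by $\widehat\gamma_t^{\,2}$.

### 4.3 Why (O2) and (B1) cannot be dropped

Take $K=r_1=1$, $d=n$ and $T=n^2$. Let all $f_t$ and all entries $e_{t,i}$ be independent standard normal, and let $\|A_1\|^2=n$. We drop the mode subscript. Here $g_s=g_w=\omega=n$ and $\delta^2\asymp\rho\asymp n^{-2}$. Both examples satisfy every assumption printed in Theorem 2 of CL, whose three rates become $O_P(1)$, $O_P(1/n)$ and $O_P(1/n)$.

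**Example 1** (without (O2)). Let $A=\mathbf 1$, the vector of ones. Observe only the first coordinate for $t\le T/2$, and all coordinates afterwards. Theorem 1 and Lemma 2 of the Appendix give
$$
|H^a|\to_p1,\qquad \|\widehat Q-H^a\mathbf 1/\sqrt n\|=O_P(1/n),\qquad \widehat Q_{1\cdot}=H^a/\sqrt n+O_P(1/n).
$$
Hence $v:=\widehat Q/\widehat Q_{1\cdot}-\mathbf 1$ has $v_1=0$ and $\|v\|=O_P(1)$. For $t\le T/2$ we have $\widehat f_{Z,t}=y_{t,1}/\widehat Q_{1\cdot}$, so
$$
\widehat f_{Z,t}-f_{Z,t}/H^a=\sqrt n\,\{e_{t,1}+o_P(1)\}/H^a,\qquad \widehat c_t-c_t=e_{t,1}\mathbf 1+y_{t,1}v .
$$
The squared core error is of order $n$, the error in the first entry is $e_{t,1}$, and the average squared error is at least $1/2+o_P(1)$. All three rates fail.

**Example 2** (without (B1)). Let $A=(\sqrt n,0,\dots,0)'$ with no missing data, so that (O2) holds. Theorem 1 gives $\|\widehat Q\widehat Q'-QQ'\|=O_P(1/n)$. Since $\widehat c_t=\widehat Q\widehat Q'y_t$ and $\|y_t\|=O_P(\sqrt n)$, we get $\widehat c_{t,1}-c_{t,1}=e_{t,1}+o_P(1)$. The second rate fails.

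## Appendix: Proofs

Since $\omega_k\le g_s\le d$, (R1) gives $T\to\infty$ and, for large dimensions, $d_{-k}\le g_s$. The latter means $d/g_s\le d_k$, so
$$
\frac d{g_s}\,\omega_k^2\delta_k^2\le d_kd_{-k}^2+\frac{dd_k}T+\frac{dg_s}T=o(\omega_k^2).
$$
We record these facts as
$$
d_{-k}\le g_s\ \text{ for all }k,\qquad d\delta^2=o(g_s),\qquad \delta=o(1).\tag{A.1}
$$

Let $\zeta_s$ stack the entries of $\mathcal X_{e,s}$ and $\mathcal X_{\epsilon,s}$. By (E1) and (E2),
$$
e_t=\sum_{q\ge0}\Psi_q\zeta_{t-q},\qquad \Psi_q=\big[a_{e,q}A_{e,\otimes},\ a_{\epsilon,q}\,\mathrm{diag}(\mathrm{vec}\,\Sigma_\epsilon)\big],\qquad \sum_q\|\Psi_q\|\lesssim1,\tag{A.2}
$$
because $\|A_{e,k}\|_F\le r_{e,k}^{1/2}\|A_{e,k}\|_1\lesssim1$.

**Proposition 1.** *Let $z_t=(f_t',e_t')'$. For deterministic matrices $P,\Gamma_1,\dots,\Gamma_T$,*
$$
\mathbb E\|Pe_t\|^2\lesssim\|P\|_F^2,\qquad \mathrm{Var}\Big(\sum_{t=1}^Tz_t'\Gamma_tz_t\Big)\lesssim\sum_{t=1}^T\|\Gamma_t\|_F^2 .
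$$

***Proof.*** The first bound holds because $\mathbb E\|Pe_t\|^2=\sum_q\|P\Psi_q\|_F^2$.

By (F1) and (A.2), $z_t=\sum_q\Phi_q\xi_{t-q}$ with $\sum_q\|\Phi_q\|\lesssim1$, where $\xi_s$ stacks all innovations at time $s$. The series converges in $L^4$, so it suffices to treat its finite truncations. Then $(z_1',\dots,z_T')'=\Phi\xi$, where $\xi$ has independent standardized coordinates and $\|\Phi\|\le\sum_q\|\Phi_q\|$. Our quadratic form is $\xi'U\xi$ with $U=\Phi'\mathrm{diag}(\Gamma_1,\dots,\Gamma_T)\Phi$, and
$$
\mathrm{Var}(\xi'U\xi)=\sum_aU_{aa}^2\mathrm{Var}(\xi_a^2)+\sum_{a<b}(U_{ab}+U_{ba})^2\lesssim\|U\|_F^2\le\|\Phi\|^4\sum_t\|\Gamma_t\|_F^2.\qquad\square
$$

Until the end of Lemma 2, fix $k$ and drop it from the notation. Write $n=d_k$, $m=d_{-k}$, $H=H_k^a$ and $V=QH'$. Let $C_t,E_t,F_t$ be the mode-$k$ unfoldings of $\mathcal C_t,\mathcal E_t,\mathcal F_t$. Put
$$
\tau=\|A_{-k}\|_F^2,\qquad \pi_j=\frac1n+\frac{\|A_{j\cdot}\|^2}{\|A\|_F^2}.
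$$
Then $\sum_j\pi_j=2$. By (L1), $\tau\|A\|_F^2\asymp g_s$, and hence $\tau\|A_{j\cdot}\|^2\lesssim g_s\pi_j$.

The weights $w_{ijht}=1\{t\in\psi_{k,ij,h}\}/|\psi_{k,ij,h}|$ satisfy
$$
\sum_tw_{ijht}=1,\qquad 0\le w_{ijht}\le\frac1{\psi_0T},\qquad \sum_t\Big(w_{ijht}-\frac1T\Big)^2=\frac1{|\psi_{k,ij,h}|}-\frac1T\le\frac\eta{\psi_0T}.\tag{A.3}
$$
These are the only properties of the missing pattern used for the loadings. With $R=T^{-1}\sum_tC_tC_t'$, the symmetric matrix $N=\widehat S-R$ equals $N^e+N^f$, where
$$
N^e_{ij}=\sum_{h,t}w_{ijht}\big(E_{t,ih}E_{t,jh}+E_{t,ih}C_{t,jh}+C_{t,ih}E_{t,jh}\big),\qquad
N^f_{ij}=\sum_{h,t}\Big(w_{ijht}-\frac1T\Big)C_{t,ih}C_{t,jh}.
$$

**Lemma 1.** *Uniformly in $j\in[n]$,*
$$
\mathbb E\|N_{\cdot j}\|^2\lesssim\pi_j\Big(nm^2+\frac{dn+\eta g_s^2}T\Big)=o(\pi_j\omega^2),\tag{A.4}
$$
$$
\mathbb E\|Q'N_{\cdot j}\|^2\lesssim m^2\|Q_{j\cdot}\|^2+\|A_{e,k,j\cdot}\|^2+\pi_j\frac{ng_s+\eta g_s^2}T.\tag{A.5}
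$$
*The bound (A.4) holds for $N^e$ without the term in $\eta$.*

***Proof.*** Second moments at time $t$ do not depend on $t$, and the weights sum to one. Hence $\mathbb EN^f=0$ and
$$
B:=\mathbb EN=\mathbb EN^e=\|A_{e,-k}\|_F^2\,A_{e,k}A_{e,k}'+B_0,
$$
where $B_0$ is diagonal with entries $O(m)$. It follows that $\|B_{\cdot j}\|^2\lesssim m^2\le\pi_jnm^2$ and $\|Q'B_{\cdot j}\|\lesssim m\|Q_{j\cdot}\|+\|A_{e,k,j\cdot}\|$.

For the variances, write $C_{t,ih}=b_{ih}'f_t$. Here $b_{ih}$ is a row of $A_\otimes$, of norm $\|A_{i\cdot}\|\,\|(A_{-k})_{h\cdot}\|$. For a deterministic $u\in\mathbb R^n$, let $\ell=\sum_i|u_i|\|A_{i\cdot}\|$. The four products in $N^e$ and $N^f$ split $u'N_{\cdot j}$ into four forms $\sum_tz_t'\Gamma_tz_t$. By (A.3), their values of $\sum_t\|\Gamma_t\|_F^2$ are, in order,
$$
\begin{aligned}
\sum_{t,i,h}u_i^2w_{ijht}^2&\lesssim m\|u\|^2/T,\\
\sum_{t,i,h}u_i^2w_{ijht}^2\|b_{jh}\|^2&\lesssim\tau\|A_{j\cdot}\|^2\|u\|^2/T,\\
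\sum_{t,h}\Big\|\sum_iu_iw_{ijht}b_{ih}\Big\|^2&\lesssim\tau\ell^2/T,\\
\sum_t\Big\|\sum_{i,h}u_i\Big(w_{ijht}-\frac1T\Big)b_{ih}b_{jh}'\Big\|_F^2&\lesssim\eta\tau^2\|A_{j\cdot}\|^2\ell^2/T.
\end{aligned}
$$
The last line uses Minkowski's inequality for the sum over $(i,h)$. Proposition 1 now gives
$$
T\,\mathrm{Var}(u'N_{\cdot j})\lesssim(m+g_s\pi_j)\|u\|^2+(1+\eta g_s\pi_j)\,\tau\ell^2,\tag{A.6}
$$
and the term in $\eta$ comes from $N^f$ alone.

Sum (A.6) over the $n$ standard basis vectors. The values of $\tau\ell^2$ add up to $\tau\|A\|_F^2\asymp g_s$. Since $1\le n\pi_j$ and $g_s\le d$, the total is $O(\pi_j(dn+\eta g_s^2))$. With the bound on $B$ and (R1), this proves (A.4).

Next let $u$ be a column of $Q$. Then $\|u\|=1$, and $\tau\ell^2\lesssim g_s$ by the Cauchy–Schwarz inequality. Since $m\le g_s$, the right side of (A.6) is $O(\pi_j(ng_s+\eta g_s^2))$. This proves (A.5). $\square$

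***Proof of Theorem 1.*** Summing Lemma 1 over $j$ gives
$$
\mathbb E\|N\|_F^2=o(\omega^2),\qquad \mathbb E\|Q'N\|_F^2\lesssim\omega^2\delta_k^2.\tag{A.7}
$$
We have $R=A\Xi A'$ with $\Xi=T^{-1}\sum_tF_tA_{-k}'A_{-k}F_t'$. This matrix has mean $\tau I$, and by Proposition 1 its entries have variance $O(\tau^2/T)$. Thus, with probability tending to one,
$$
\lambda_{r_k}(R)\ge\frac\tau2\lambda_{r_k}(A'A)\gtrsim\tau n^{\alpha_{k,r_k}}\asymp\omega .
$$
Weyl's inequality, $|\lambda_i(\widehat S)-\lambda_i(R)|\le\|N\|$, and (A.7) then give $\|\widehat D^{-1}\|=O_P(1/\omega)$.

The definitions of the rotations say that $V=R\widehat Q\widehat D^{-1}$ and $H_{k,j}Q_{j\cdot}=\widehat D^{-1}\widehat Q'(R+N^f)_{\cdot j}$. Subtracting these from $\widehat Q=\widehat S\widehat Q\widehat D^{-1}$ yields
$$
\widehat Q-V=N\widehat Q\widehat D^{-1},\qquad \widehat Q_{j\cdot}-H_{k,j}Q_{j\cdot}=\widehat D^{-1}\widehat Q'N^e_{\cdot j}.\tag{A.8}
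$$
The second identity and (A.4) for $N^e$ prove the first claim.

The first identity gives $\|\widehat Q-V\|_F=o_P(1)$. Hence $HQ'QH'=V'V=I+o_P(1)$, and by (L1) both $\|H\|$ and $\|H^{-1}\|$ are $O_P(1)$. Finally, substitute $\widehat Q=QH'+(\widehat Q-V)$ on the right of that identity:
$$
\|\widehat Q-V\|_F\le\|\widehat D^{-1}\|\,\|H\|\,\|Q'N\|_F+\|\widehat D^{-1}\|\,\|N\|\,\|\widehat Q-V\|_F .
$$
By (A.7), the first term is $O_P(\delta_k)$ and the second is $o_P(1)$ times the left side. This proves the second claim. $\square$

The same substitution bounds a single row.

**Lemma 2.** *If $\|A_{j\cdot}\|\lesssim1$, then $\|\widehat Q_{j\cdot}-V_{j\cdot}\|^2=O_P\big(n^{-\alpha_{k,r_k}}(\delta_k^2+1/g_w)\big)$.*

***Proof.*** By (A.8),
$$
\|\widehat Q_{j\cdot}-V_{j\cdot}\|\le\|\widehat D^{-1}\|\big(\|H\|\,\|Q'N_{\cdot j}\|+\|\widehat Q-V\|\,\|N_{\cdot j}\|\big).
$$
Here $\pi_j+\|Q_{j\cdot}\|^2\lesssim n^{-\alpha_{k,r_k}}$. By Lemma 1 and Theorem 1, the square of the right side is $O_P(n^{-\alpha_{k,r_k}}\delta_k^2+\omega^{-2})$. It remains to note that $\omega\ge g_w\ge n^{\alpha_{k,r_k}}$. $\square$

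We now restore the mode subscripts, with $H_k=H_k^a$ and $V_k=Q_kH_k'$. For a constant $L$, let $\Omega$ be the event that, for all $k$,
$$
\|\widehat D_k^{-1}\|\le L/\omega_k,\qquad \|H_k\|\le L,\qquad\|H_k^{-1}\|\le L,\qquad \|\widehat Q_k-V_k\|\le L\delta .
$$
By the proof of Theorem 1, $\liminf\mathbb P(\Omega)$ is as close to one as we wish when $L$ is large. It therefore suffices to argue on $\Omega$, with constants depending on $L$.

**Lemma 3.** *Uniformly in $t\in[T]$, $\ \mathbb E\big[1_\Omega\|\widehat Q_\otimes'M_te_t\|^2\big]\lesssim1+g_s\delta^2$.*

***Proof.*** *Case $K\ge2$.* Let $P_k$ be the product $Q_\otimes$ with $Q_k$ replaced by $I_{d_k}$. It is deterministic, and $\|P_k\|_F^2\lesssim d_k$. Expand $\widehat Q_\otimes$ using $\widehat Q_k=V_k+(\widehat Q_k-V_k)$. On $\Omega$:

- the term with no difference is $Q_\otimes H_\otimes'$;
- the term whose only difference is in mode $k$ is $P_k$ times a matrix of norm $O(\delta)$;
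- the remaining terms have norm $O(\delta^2)$.

Hence
$$
\|\widehat Q_\otimes'M_te_t\|\lesssim\|Q_\otimes'M_te_t\|+\delta\sum_k\|P_k'M_te_t\|+\delta^2\|e_t\|.
$$
By Proposition 1, the right side has second moment $O(1+\delta^2\sum_kd_k+d\delta^4)$. By (A.1), $d\delta^4\lesssim g_s\delta^2$, and $d_k\le d_{-l}\le g_s$ for any $l\ne k$. This proves the claim.

*Case $K=1$.* Write $n=d$, and let $p\asymp n$ be the length of $\zeta_s$. Note that $n/T\le g_s\delta^2$. By (A.2) and Minkowski's inequality, it is enough to prove
$$
\mathbb E\big[1_\Omega\|\widehat Q'P\zeta_s\|^2\big]\lesssim1+n/T\tag{A.9}
$$
uniformly over integers $s$ and deterministic $P$ with $\|P\|\le1$.

Put $y_t^\circ=y_t-\Psi_{t-s}\zeta_s$, where $\Psi_q=0$ for $q<0$. Let $N^\circ$ be $\widehat S-R$ with $\widehat S$ computed from the $y_t^\circ$. Then $N^\circ$ is independent of $\zeta_s$. By (A.3),
$$
\|N-N^\circ\|_F\lesssim\frac1T\sum_t\|y_ty_t'-y_t^\circ y_t^{\circ\prime}\|_F\lesssim\frac1T\sum_t\|\Psi_{t-s}\|\,\|\zeta_s\|\big(\|y_t\|+\|\zeta_s\|\big).
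$$
Both $\|\zeta_s\|$ and $\|y_t\|$ have $L^4$ norm $O(\sqrt n)$, the latter by (A.2) and $\|A\|^2\lesssim n$. Also $n^2/T=o(\omega^2)$ by (R1). With (A.7), we obtain
$$
\mathbb E\|N-N^\circ\|_F^2\lesssim n^2/T^2=o(\omega^2/T),\qquad \mathbb E\|N^\circ\|_F^2=o(\omega^2).
$$

On $\Omega\cap\{\|\zeta_s\|^2\le2p\}$, the identity $\widehat Q'=HQ'+\widehat D^{-1}\widehat Q'N$ from (A.8) gives
$$
\|\widehat Q'P\zeta_s\|\lesssim\|Q'P\zeta_s\|+\omega^{-1}\|N^\circ P\zeta_s\|+\omega^{-1}\sqrt n\,\|N-N^\circ\|_F .
$$
By independence, $\mathbb E\|N^\circ P\zeta_s\|^2\le\mathbb E\|N^\circ\|_F^2$. The three terms therefore have second moments $O(1)$, $o(1)$ and $o(n/T)$.

On $\{\|\zeta_s\|^2>2p\}$ we have
$$
\|\widehat Q'P\zeta_s\|^2\le\|\zeta_s\|^2\le\frac2p\big(\|\zeta_s\|^2-p\big)^2 .
$$
The last expression has mean $2\,\mathrm{Var}(\|\zeta_s\|^2)/p=O(1)$. This proves (A.9). $\square$

***Proof of Theorem 2.*** Put $f_t^*=(H_\otimes')^{-1}f_{Z,t}$, so that $c_t=V_\otimes f_t^*$. On $\Omega$,
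$$
\|f_t^*\|^2\lesssim g_s\|f_t\|^2,\qquad \|\widehat Q_\otimes-V_\otimes\|\lesssim\delta .
$$
Under (O2), the smallest singular value of $M_t\widehat Q_\otimes$ is at least $\gamma^{1/2}L^{-K}-O(\delta)$ on $\Omega$. It is thus bounded away from zero. The normal equations read
$$
(\widehat Q_\otimes'M_t\widehat Q_\otimes)(\widehat f_{Z,t}-f_t^*)=\widehat Q_\otimes'M_t(V_\otimes-\widehat Q_\otimes)f_t^*+\widehat Q_\otimes'M_te_t .
$$
By Lemma 3, uniformly over the times at which (O2) holds,
$$
\mathbb E\big[1_\Omega\|\widehat f_{Z,t}-f_t^*\|^2\big]\lesssim1+g_s\delta^2 .
$$
Markov's inequality gives result 1.

Next,
$$
\widehat c_t-c_t=\widehat Q_\otimes(\widehat f_{Z,t}-f_t^*)+(\widehat Q_\otimes-V_\otimes)f_t^*.\tag{A.10}
$$
Hence $\mathbb E[1_\Omega\|\widehat c_t-c_t\|^2]\lesssim1+g_s\delta^2$. Averaging over $t$ and applying Markov's inequality gives result 3.

For result 2, let $j\in[d]$ be the position of the entry $(i_1,\dots,i_K)$. Row $j$ of a Kronecker product is the Kronecker product of the rows $i_k$. By (B1) and Lemma 2, both $\|V_{k,i_k\cdot}\|^2$ and $\|\widehat Q_{k,i_k\cdot}\|^2$ are $O_P(d_k^{-\alpha_{k,r_k}})$. Replacing one factor at a time and using Lemma 2 again,
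$$
\|\widehat Q_{\otimes,j\cdot}\|^2=O_P(1/g_w),\qquad \|\widehat Q_{\otimes,j\cdot}-V_{\otimes,j\cdot}\|^2=O_P\big((\delta^2+1/g_w)/g_w\big).
$$
The square of coordinate $j$ in (A.10) is therefore
$$
O_P\Big(\frac{1+g_s\delta^2}{g_w}+\frac{g_s}{g_w}\Big(\delta^2+\frac1{g_w}\Big)\Big).
$$
Since $g_w\le g_s$, this is result 2. $\square$

***Proof of Corollary 1.*** Either $\eta=0$ or $\eta\ge1/T$, so $\eta/T\le\min(1/T,\eta^2)\le g_\eta$. This remains true if $g_\eta$ is computed from any upper bound on $\eta$ below one, as in CL.

Now $d_k\theta_k=\omega_k^{-2}(dd_k/T+d_kd_{-k}^2)$ is the first rate in Theorem 1. Since $g_s\le d$, we also have $\delta_k^2\le d_k\theta_k+\omega_k^{-2}g_s^2g_\eta$. These give the two rates for the loadings.

Finally, $d_kg_s\le d\,d_k^{\alpha_{k,1}}$ implies
$$
\delta_k^2\le\omega_k^{-2}\Big\{\frac{d\,d_k^{\alpha_{k,1}}}T+(d_{-k}^2+g_s^2g_\eta)\,d_k^{1-\alpha_{k,r_k}}\Big\}=\rho_k .
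$$
The remaining three rates follow from Theorem 2 and $g_w\le g_s\le d$. $\square$
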